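\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\pih}{\widehat{\pi}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Turaev-Viro rigidity of graph manifolds]{Seifert cobordisms and the Turaev-Viro rigidity of graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the extent to which a closed 3-manifold is determined by its Turaev-Viro invariants, taken over all unitary fusion categories. Funar found Sol torus bundles that these invariants do not determine. We prove that they determine every irreducible graph manifold that is neither a Sol manifold nor a lens space, among all closed orientable 3-manifolds. In particular, they separate all the pairs of Hempel and of Wilkes whose fundamental groups have the same finite quotients.
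\end{abstract}

\maketitle

\section{Introduction}

A spherical fusion category $\cC$ gives rise to a numerical invariant $TV_{\cC}(M)$ of closed oriented 3-manifolds. It is a state sum over a triangulation, introduced by Turaev and Viro \cite{TV} for quantum $\mathfrak{sl}_2$ and by Barrett and Westbury \cite{BW} in general. It equals the Reshetikhin-Turaev invariant of the Drinfeld center of $\cC$ \cite{TVir}. We call two manifolds \emph{TV-equivalent} if $TV_{\cC}$ takes the same value on them for every unitary fusion category $\cC$.

Throughout, 3-manifolds are compact and oriented, and they are connected unless we say otherwise. Homeomorphisms are allowed to reverse orientation. A \emph{graph manifold} is a closed irreducible 3-manifold of zero simplicial volume, so the term covers irreducible Seifert fibered manifolds and Sol manifolds. Our main result is this.

\begin{thm}\label{main}
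Let $M$ be a graph manifold that has non-cyclic fundamental group and is not a Sol manifold. Then every closed 3-manifold that is TV-equivalent to $M$ is homeomorphic to $M$.
\end{thm}

How much of the topology of a 3-manifold is seen by its quantum invariants is one of the basic questions about them. The $\mathrm{SU}(2)$ invariants alone do not distinguish all 3-manifolds \cite{KB, Lic}, and Turaev \cite{Turaev} asked what happens when all categories are allowed. Funar \cite{Funar} showed that there are still exceptions: he constructed non-homeomorphic Sol torus bundles on which all Turaev-Viro invariants agree. Sol manifolds must therefore be excluded from Theorem \ref{main}, and the question takes the following form.

\begin{pro}\label{problem}
Which closed irreducible 3-manifolds are determined by their Turaev-Viro invariants? Are there aspherical exceptions that are not Sol manifolds?
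\end{pro}

The invariant of the category of $G$-graded vector spaces counts homomorphisms from $\pi_1(M)$ to the finite group $G$. Hence TV-equivalent manifolds have fundamental groups with isomorphic profinite completions \cite{Funar}, and exceptions can occur only where profinite rigidity fails. Beyond lens spaces and Sol manifolds, it is known to fail in two ways. Hempel \cite{Hempel} observed that the mapping tori of a periodic surface homeomorphism $f$ and of $f^k$, with $k$ prime to the order of $f$, have the same profinite completion, although they need not be homeomorphic. Wilkes \cite{W17, W18} classified Seifert fibered and graph manifolds up to profinite isomorphism, and found similar pairs with non-trivial JSJ decomposition.

These pairs are the natural candidates for new exceptions. The closest earlier work on them is by Liu \cite{LiuHempel}. He found Hempel pairs that are separated by the $\mathrm{SU}(2)$ and $\mathrm{SO}(3)$ Turaev-Viro invariants, and other Hempel pairs on which all of those invariants agree. Theorem \ref{main} rules out every one of the candidates, and it answers Problem \ref{problem} for aspherical graph manifolds.

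\begin{cor}\label{pairs}
If two non-homeomorphic aspherical graph manifolds are TV-equivalent, then both are Sol manifolds. In particular, each non-homeomorphic pair of Hempel or of Wilkes is separated by the Turaev-Viro invariant of a unitary fusion category, and so by the Reshetikhin-Turaev invariant of a modular category.
\end{cor}

We need only a small family of categories: products of the $\mathrm{SU}(2)$ categories, extended by finite groups that permute the factors. Write $TV_r$ for the $\mathrm{SU}(2)$ invariant at $e^{\pi i/r}$, and $\pih(M)$ for the profinite completion of $\pi_1(M)$. An isomorphism $\Psi:\pih(M)\to\pih(M')$ gives a correspondence between the finite covers of $M$ and those of $M'$. We call $\Psi$ \emph{compatible} if corresponding covers have the same invariant $TV_r$ for every $r\geq 3$. The first step of the proof applies to all closed 3-manifolds.

\begin{thm}\label{compatible}
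If the closed 3-manifolds $M$ and $M'$ are TV-equivalent, then there is a compatible isomorphism $\pih(M)\to\pih(M')$.
\end{thm}

The second step involves operators studied by Detcherry, Kalfagianni and Marasinghe \cite{DKM}. They cut a Seifert cobordism between tori into elementary ones, chiefly cable spaces and products of a two-holed torus with a circle, and they compare the growth of quantum invariants through the operators of these pieces. The eigenvalues of the two-holed torus operator are explicit and non-zero. The cable operator, computed by Kumar and Melby \cite{KuM}, is invertible precisely at the levels prime to the multiplicity of the exceptional fiber. At those levels, gluing on a Seifert piece does not change the exponential growth rate in $r$.

We use the same operators, but we fix $r$ and measure growth in the number of two-holed tori, which can be made large by passing to covers. This growth is governed by the top eigenspace of the two-holed torus operator. We choose a level at which the cable operators are \emph{not} invertible. Whether the top eigenspace lies in their kernel then depends on a residue class, and it is exactly the residue class that the profinite completion fails to record.

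We do not settle Problem \ref{problem} for lens spaces or for manifolds with hyperbolic pieces. These cases are discussed in Section \ref{sec:rest}.

\section{TQFT and finite covers}

In this section we fix notation for the $\mathrm{SU}(2)$ theory and prove Theorem \ref{compatible}.

\subsection{Preliminaries}\label{sec:prelim}
For $r\geq 3$, let $\cC_r$ be the unitary modular category of quantum $\mathfrak{sl}_2$ at $e^{\pi i/r}$. Its simple objects are the colors $1,\dots,r-1$, and $1$ is the trivial color. Let $Z_r$ be the associated Reshetikhin-Turaev TQFT, with $Z_r(S^2\times S^1)=1$. We use it in place of the $\mathrm{SO}(3)$ theory of \cite{DKM} because we need even values of $r$. The symbol $\doteq$ means equality up to a factor of modulus one that does not depend on any color. The following facts can be found in \cite{Turaev, Jeffrey}.

\begin{enumerate}[(a)]
\item For a closed manifold, $TV_r(M):=TV_{\cC_r}(M)=|Z_r(M)|^2$.
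\item A basis $(h,y)$ of the first homology of a torus determines an orthonormal basis $e_1,\dots,e_{r-1}$ of its TQFT space. Here $e_j$ is the solid torus with meridian $h$, whose core is framed by $y$ and colored $j$.
\item Changes of basis act through a projective unitary representation $\rho_r$ of $\mathrm{SL}_2(\Z)$, in which $-I$ acts trivially. The matrices $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ act by
$$S_{jk}=\sqrt{\tfrac 2r}\,\sin\frac{\pi jk}{r}\qquad\text{and}\qquad \delta_{jk}\,e^{\pi i j^2/2r}.$$
\item Let $F$ be an oriented surface with boundary. On each boundary torus of $F\times S^1$, take the basis formed by the fiber and the boundary curve of $F$. Then
$$Z_r(F\times S^1)\doteq\sum_j S_{1j}^{\chi(F)}\,e_j\otimes\cdots\otimes e_j .$$
\end{enumerate}

Suppose that a closed manifold $Y$ is glued along tori from products $F_v\times S^1$ and solid tori. Use the bases of (d) on the products, and a meridian and a longitude on the solid tori. For a gluing torus $e$ between pieces $v$ and $w$, let $A_e\in\mathrm{SL}_2(\Z)$ be the matrix whose columns express the basis of $w$ in the basis of $v$, after changing the sign of the second vector if necessary. Thus the first column of $A_e$ is the fiber, or the meridian, of $w$. The gluing axiom gives
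\begin{equation}\label{graphformula}
Z_r(Y)\doteq\sum_{(j_v)}\ \prod_v S_{1j_v}^{\chi(F_v)}\ \prod_{e}\rho_r(A_e)_{j_vj_w}.
\end{equation}
In this sum each product carries an arbitrary color and each solid torus carries the color $1$.

A \emph{fiber of type $(p,q)$} arises by filling a boundary torus of $F\times S^1$ along the slope $px+qh$, where $h$ is the fiber and $x$ is the boundary curve of $F$. The residue of $q$ modulo $p$ depends only on the fibration and on the orientation of the 3-manifold. A closed Seifert manifold obtained in this way has Euler number zero exactly when $\sum q_i/p_i=0$. For the classification of Seifert manifolds we refer to \cite{JN}.

\subsection{Permutation categories}
Let $G$ be a finite group, let $\Omega_1,\dots,\Omega_k$ be finite $G$-sets, and let $r_1,\dots,r_k\geq 3$. Put $\Omega=\coprod\Omega_i$, and $\cC_x=\cC_{r_i}$ for $x\in\Omega_i$. The group $G$ permutes the factors of the Deligne product of the $\cC_x$, and we form the crossed product
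$$\cD=\Big(\boxtimes_{x\in\Omega}\,\cC_x\Big)\rtimes G .$$
This is a unitary fusion category of global dimension $|G|\prod_x\dim\cC_x$. Its simple objects are pairs $(a,g)$, where $a=(a_x)$ is a family of colors and $g\in G$. The tensor product is $(a,g)\otimes(b,g')=(a\otimes g(b),gg')$.

For a homomorphism $f:\pi_1(M)\to G$, let $M_{f,\Omega_i}$ be the associated, possibly disconnected, cover with fiber $\Omega_i$. The next formula is a state sum version of the covering description of permutation orbifolds \cite{Bantay, BS}. It also fits the framework of \cite{TVirH}.

\begin{prop}\label{wreath}
For every closed 3-manifold $M$,
$$TV_{\cD}(M)=\frac1{|G|}\sum_{f:\pi_1(M)\to G}\ \prod_{i=1}^k TV_{r_i}(M_{f,\Omega_i}).$$
\end{prop}

\begin{proof}
Take a triangulation with $n$ ordered vertices. A coloring assigns a simple object $(a,g_{uv})$ to each edge $u<v$. Its weight is zero unless $g_{uv}g_{vw}=g_{uw}$ on each triangle, so we may assume that $g$ is a cocycle. The cocycle defines a triangulated cover with fiber $\Omega$, in which an edge joins $(u,x)$ to $(v,g_{uv}^{-1}x)$. Give this edge the color $a_x$. In this way the colorings of $M$ with cocycle $g$ correspond bijectively to the colorings of the cover.

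The multiplicity space of a triangle is
$$\mathrm{Hom}\big((a,g)\otimes(b,g'),(c,gg')\big)=\bigotimes_{x}\mathrm{Hom}(a_x\otimes b_{g^{-1}x},c_x),$$
which is the tensor product of the multiplicity spaces of its lifts. Dimensions and $6j$-symbols in $\cD$ are computed factor by factor, so they too are products over the lifts. Each vertex has weight $(\dim\cD)^{-1}$. Therefore the colorings with cocycle $g$ contribute $|G|^{-n}$ times the state sum of the cover. Finally, each homomorphism $f$ is the holonomy of $|G|^{n-1}$ cocycles.
\end{proof}

The proof of Theorem \ref{compatible} is a weighted form of the standard argument that finite quotients determine the profinite completion \cite{DFPR}.

\begin{proof}[Proof of Theorem \ref{compatible}]
Fix $G$ and a finite list of pairs $(\Omega_i,r_i)$. For $f:\pi_1(M)\to G$, let $t_M(f)\in\R^k$ be the vector with entries $TV_{r_i}(M_{f,\Omega_i})$. Apply Proposition \ref{wreath} with each $\Omega_i$ replaced by any number of disjoint copies of itself. We see that every monomial has the same sum over the vectors $t_M(f)$ as over the vectors $t_{M'}(f')$. Hence these two finite multisets are equal. Sorting homomorphisms by their images and using induction on $|G|$, we get the same conclusion when $f$ and $f'$ range over epimorphisms only.

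Say that an epimorphism $f':\pi_1(M')\to G$ \emph{matches} an epimorphism $f:\pi_1(M)\to G$ if $TV_r(M_{f,\Omega})=TV_r(M'_{f',\Omega})$ for all $r$ and all finite $G$-sets $\Omega$. Every $f$ has a match. Indeed, there are finitely many $f'$, and if each of them failed for some pair $(\Omega,r)$, the list of these pairs would contradict the previous paragraph.

Write $\pih(M)=\varprojlim G_n$, with epimorphisms $f_n:\pi_1(M)\to G_n$. A match for $f_{n+1}$ projects to a match for $f_n$. The matches thus form an inverse system of non-empty finite sets. An element of the limit is a continuous surjection $\pih(M')\to\pih(M)$. By symmetry there is also a surjection in the other direction. Finitely generated profinite groups are Hopfian, so the first map is an isomorphism. Its inverse is compatible by construction.
\end{proof}

\section{TQFT maps of Seifert pieces}

By Section \ref{sec:prelim}(d), the product of a two-holed torus with a circle acts by the diagonal operator with entries $S_{1j}^{-2}$, as in \cite[Section 3]{DKM}. The numbers $S_{1j}=S_{1,r-j}$ are positive and increase strictly for $j\leq r/2$. So the top eigenspace is spanned by $e_1$ and $e_{r-1}$. A cable space with a fiber of type $(p,q)$ acts by the diagonal operator with entries $\rho_r(A)_{j1}/S_{1j}$, where $A$ has first column $(q,p)$. In this section we use the kernels of such operators to tell apart the members of two families of manifolds.

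For the first family, let $\cP$ consist of one integer $P\geq 3$, or of two coprime such integers, and let $Q$ be the product of the elements of $\cP$. For $\kappa$ prime to $Q$, let $Y_g(\kappa)$ be the Seifert manifold with Euler number zero, over the closed orientable surface of genus $g$, that has exactly $2P$ exceptional fibers of type $(P,\kappa \bmod P)$ for each $P\in\cP$.

\begin{thm}\label{seifertfamily}
Let $r=4Q$. If $TV_r(Y_g(\kappa))=TV_r(Y_g(1))$ for infinitely many $g$, then $\kappa\equiv\pm1 \pmod Q$.
\end{thm}

For the second family, let $\Gamma$ be a finite connected bipartite graph, with black and white vertices and with a sign $\epsilon_e=\pm1$ on each edge. Define a graph $\Gamma_2$ as follows. Each vertex $v$ gives two vertices $v_+$ and $v_-$. Each edge $e$, from a black vertex $v$ to a white vertex $w$, gives four edges $e_{\sigma\tau}$ from $v_\sigma$ to $w_\tau$, where $\sigma,\tau=\pm1$. Gluing matrices will be written in the basis of the black side.

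\begin{thm}\label{graphfamily}
Let $N\geq3$ and $r=2N$. Let $X$ and $X'$ be closed manifolds glued according to $\Gamma_2$ from the same products $F_{v_\sigma}\times S^1$, where $\chi(F_{v_+})=\chi(F_{v_-})\leq -m$ for all $v$. Suppose that:
\begin{enumerate}[(a)]
\item in $X$, the edge $e_{\sigma\tau}$ has gluing matrix $\left(\begin{smallmatrix}1&0\\ \sigma\tau\epsilon_eN&1\end{smallmatrix}\right)$;
\item in $X'$, some gluing matrix has first column $(a,\pm N)$ with $a\not\equiv\pm1 \pmod N$.
\end{enumerate}
If $m$ exceeds a constant depending only on $\Gamma$ and $N$, then $TV_r(X')<TV_r(X)$.
\end{thm}

Both proofs rest on one lemma. Related evaluations, for Seifert manifolds at levels divisible by the multiplicities, appear in \cite{LiuHempel, Mar}.

\begin{lem}\label{kernel}
Let $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$, where $c$ divides $r$. Then
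$$\rho_r(A)_{jk}\doteq\sqrt{\frac{|c|}{2r}}\sum_{\substack{s=\pm1\\ aj\equiv sk \ (\mathrm{mod}\ c)}} s\,\exp\Big(\frac{\pi i\,(aj^2-2sjk+dk^2)}{2rc}\Big).$$
In particular, $\rho_r(A)_{jk}=0$ unless $aj\equiv\pm k\pmod c$.
\end{lem}

\begin{proof}
For any $c\neq0$, Jeffrey's formula \cite[Proposition 2.7]{Jeffrey} states that $\rho_r(A)_{jk}$ is, in the sense of $\doteq$,
$$\frac1{\sqrt{2r|c|}}\sum_{s=\pm1}s\sum_{n \bmod c}\exp\Big(\frac{\pi i}{2rc}\big(a(j+2rn)^2-2sk(j+2rn)+dk^2\big)\Big).$$
The part of the exponent that depends on $n$ is $2\pi i\big(n(aj-sk)+arn^2\big)/c$. Since $c$ divides $r$, the quadratic term can be dropped. The sum over $n$ is then $|c|$ if $c$ divides $aj-sk$, and zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seifertfamily}]
Let $n$ be the number of exceptional fibers, and choose their invariants $(p_i,q_i)$ with $\sum q_i/p_i=0$. By \eqref{graphformula},
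$$Z_r(Y_g(\kappa))\doteq\sum_j S_{1j}^{2-2g-n}\prod_{i}\rho_r(A_i)_{j1},$$
where $A_i$ has first column $(q_i,p_i)$. By Lemma \ref{kernel}, a color $j$ contributes only if for each $P\in\cP$ there is a sign $s_P(j)$ with $\kappa j\equiv s_P(j)\pmod P$. This sign is unique because $P\geq3$. Let $J(\kappa)$ be the set of such colors with $j<r/2$; the color $r/2$ does not contribute.

In the product over $i$, the terms in $j^2$ cancel because $\sum q_i/p_i=0$. The $2P$ fibers of multiplicity $P$ leave a factor $\exp(-2\pi i js_P(j)/r)$. This factor is unchanged when $j$ is replaced by $r-j$. Therefore
\begin{equation}\label{seifertsum}
|Z_r(Y_g(\kappa))|=C\,\Big|\sum_{j\in J(\kappa)}S_{1j}^{2-2g-n}\exp\Big(-\frac{2\pi i j}{r}\sum_{P\in\cP}s_P(j)\Big)\Big|,
\end{equation}
where $C>0$ is independent of $g$ and $\kappa$.

As $g\to\infty$, the sum is dominated by its smallest color. Since $1\in J(1)$, the hypothesis forces $1\in J(\kappa)$. That is, $\kappa\equiv\pm1\pmod P$ for each $P\in\cP$.

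It remains to exclude the case where $\cP$ has two elements and the two signs differ. In that case $J(\kappa)=J(1)$. The two smallest elements of this set are $1$ and $u$, where $1<u<Q/2$ and $u\equiv\pm\kappa\pmod Q$. For $Y_g(1)$, the number $\sum_Ps_P(j)$ equals $2$ at $j=1$ and $0$ at $j=u$. For $Y_g(\kappa)$, it equals $0$ at $j=1$ and $\pm2$ at $j=u$. Put $z=(S_{11}/S_{1u})^{2g-2+n}$, which tends to zero. After division by $C^2S_{11}^{2(2-2g-n)}$, the two Turaev-Viro invariants are
$$1+2z\cos\frac{4\pi}{r}+o(z)\qquad\text{and}\qquad 1+2z\cos\frac{4\pi u}{r}+o(z).$$
Since $0<4\pi/r<4\pi u/r<\pi/2$, they differ for all large $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graphfamily}]
Let $\Gamma$ have $n_0$ vertices and $n_1$ edges. Put $\chi_v=\chi(F_{v_\pm})$ and $\chi=2\sum_v\chi_v$.

We first bound $|Z_r(X)|$ from below. Let $W^{\pm}_{jk}$ be the right-hand side of the formula in Lemma \ref{kernel} for the matrix $\left(\begin{smallmatrix}1&0\\ \pm N&1\end{smallmatrix}\right)$. Then $W^-_{jk}=\overline{W^+_{jk}}$ and $W^{\pm}_{11}=1/2$. Fix a coloring $j$ of the black vertices of $\Gamma_2$. No two white vertices are adjacent, so in \eqref{graphformula} their colors can be summed one at a time. The vertex $w_+$ gives
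$$\varphi_w(j)=\sum_k S_{1k}^{\chi_w}\prod_{e=vw}W^{\epsilon_e}_{j(v_+),k}\,W^{-\epsilon_e}_{j(v_-),k},$$
where the product is over the edges of $\Gamma$ at $w$. The vertex $w_-$ gives the complex conjugate. Hence
$$|Z_r(X)|=\sum_j\ \prod_{v\ \mathrm{black}}\big(S_{1,j(v_+)}S_{1,j(v_-)}\big)^{\chi_v}\prod_{w\ \mathrm{white}}|\varphi_w(j)|^2 .$$
Keep only the coloring $j$ that is identically $1$. For this coloring each $\varphi_w(j)$ is a sum of non-negative terms, and we keep the term $k=1$. This gives
$$|Z_r(X)|\geq 16^{-n_1}S_{11}^{\chi}.$$

Now consider $X'$ and the edge in (b). By Lemma \ref{kernel}, a coloring has weight zero if both ends of this edge have colors in $\{1,r-1\}$. So in every non-zero term of \eqref{graphformula} some vertex has $S_{1j}\geq S_{12}$. The entries of a unitary matrix have modulus at most one, and therefore
$$|Z_r(X')|\leq (r-1)^{2n_0}\,(S_{11}/S_{12})^m\,S_{11}^{\chi}.$$
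Since $S_{11}<S_{12}$, this is smaller than $|Z_r(X)|$ when $m$ is large.
\end{proof}

\section{Gluing theorems}

In this section we give a criterion for a profinite isomorphism to imply that two graph manifolds are homeomorphic. We will use that $\Zh$ is torsion-free, and that a rational number lying in $\Zh$ is an integer.

\subsection{Profinite isomorphisms}
We begin with the results that we take from the literature.

\begin{thm}\label{known}
Let $M$ be an aspherical graph manifold that is not Sol, let $M'$ be a closed 3-manifold, and let $\Psi:\pih(M)\to\pih(M')$ be an isomorphism.
\begin{enumerate}[(a)]
\item \cite{WZ17, W17} If $M$ is Seifert fibered, then either $M'$ is homeomorphic to $M$, or both manifolds have geometry $\mathbb H^2\times\R$.
\item \cite{W18, WZ19} If $M$ is not Seifert fibered, then $M'$ is a graph manifold that is neither Seifert fibered nor Sol. There is a $\Psi$-equivariant isomorphism between the profinite Bass-Serre trees of the two JSJ decompositions. The vertex and edge stabilizers are the profinite completions of the groups of the pieces and of the tori.
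\end{enumerate}
\end{thm}

\begin{thm}\label{knownseifert}\cite{W17, BCR}
Let $Y$ be a Seifert manifold, with or without boundary, over a hyperbolic orbifold with fundamental group $B$. The closure of the fiber subgroup in $\pih(Y)$ is a copy of $\Zh$, with quotient $\widehat B$, and it is preserved by isomorphisms between such groups $\pih(Y)$. If the base is orientable, the inclusion $B\to\widehat B$ induces a bijection on conjugacy classes of maximal finite subgroups.
\end{thm}

The base of $Y$ is orientable exactly when the fiber is central. Otherwise the centralizer of the fiber defines a double cover with orientable base. Isomorphisms of profinite completions respect both this alternative and this double cover.

In the situation of Theorem \ref{known}(b) we obtain the following data, which we call the \emph{matching} defined by $\Psi$. There are incidence-preserving bijections $M_v\leftrightarrow M'_v$ of pieces and $T_e\leftrightarrow T'_e$ of tori. There are also isomorphisms
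$$\Psi_v:\pih(M_v)\to\pih(M'_v),\qquad \Psi_e:H_1(T_e)\otimes\Zh\to H_1(T'_e)\otimes\Zh,$$
and on each boundary torus $\Psi_v$ agrees with $\Psi_e$ up to conjugation in $\pih(M_v')$.

Restricting the actions on the trees to open subgroups shows that corresponding finite covers, with their lifted decompositions, inherit a matching. Its torus maps are restrictions of the maps $\Psi_e$. A piece $T^2\times I$ in a cover is matched with another such piece, and the maps on its two boundary tori agree. We collapse these pieces to tori.

Here is the criterion. It corresponds to the case of trivial scale factor in Wilkes' classification \cite{W18}. We include a proof because we need it for a prescribed isomorphism.

\begin{thm}\label{glue}
In the situation of Theorem \ref{known}(b), suppose that there is $\lambda\in\Zh^\times$ such that, for every $e$, the map $\psi_e=\lambda^{-1}\Psi_e$ carries $H_1(T_e)$ onto $H_1(T'_e)$. Then $M$ and $M'$ are homeomorphic.
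\end{thm}

\subsection{Seifert pieces}
Let $Y$ be a Seifert manifold over an orientable hyperbolic orbifold, obtained by filling some boundary tori of $F\times S^1$. Let $h$ be the fiber. Let $x_i$ be the boundary curves of $F$ at the exceptional fibers, so that $x_i^{p_i}h^{q_i}=1$, and let $y_k$ be the boundary curves of $F$ on $\partial Y$. We use the same notation, with primes, for a second such manifold $Y'$. The next lemma follows Wilkes \cite{W17}.

\begin{lem}\label{scale}
Let $\Phi:\pih(Y)\to\pih(Y')$ be an isomorphism that matches the boundary subgroups bijectively, up to conjugacy. Write $\Phi(h)=h'^{\lambda}$. Then the bases have the same genus, and the exceptional fibers can be numbered so that $p_i'=p_i$. Moreover there is $\mu\in\Zh$, invertible modulo each $p_i$, such that
$$\Phi(x_i)=x_i'^{\mu},\qquad \Phi(y_k)=y_k'^{\mu}$$
up to conjugacy and modulo the fiber, and
$$\mu q'_i\equiv\lambda q_i\pmod{p_i}.$$
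\end{lem}

\begin{proof}
By Theorem \ref{knownseifert}, $\Phi$ induces an isomorphism $\widehat B\to\widehat{B'}$ that matches the cone groups. Comparing the ranks of the abelianizations gives the equality of genera. Up to conjugacy in $\widehat{B'}$, we have $\Phi(x_i)=x_i'^{\mu_i}$ with $\mu_i$ prime to $p_i$, and $\Phi(y_k)=y_k'^{\nu_k}$ with $\nu_k\in\Zh$.

The relations among the classes $x_i'$ and $y_k'$ in $H_1(B')\otimes\Zh$ are generated by $p_ix_i'=0$ and $\sum x'_i+\sum y'_k=0$. The relation $\sum x_i+\sum y_k=0$ in $H_1(B)$ maps to $\sum\mu_ix'_i+\sum\nu_ky'_k=0$. Hence there is $\mu\in\Zh$ with $\mu_i\equiv\mu\pmod{p_i}$ for all $i$ and $\nu_k=\mu$ for all $k$.

Finally, $\Phi(x_i)$ is conjugate in $\pih(Y')$ to $x_i'^{\mu}h'^{n_i}$ for some $n_i\in\Zh$. Taking $p_i$-th powers gives $-\lambda q_i=-\mu q_i'+p_in_i$.
\end{proof}

\subsection{Proof of Theorem \ref{glue}}
A homeomorphism of tori is determined up to isotopy by its action on homology. So it is enough to find, for each pair of matched pieces $Y$ and $Y'$, a homeomorphism $Y\to Y'$ that induces the given maps $\psi_k$ on the boundary tori. There are three cases.

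\smallskip
\noindent{\em Case 1.} The base of $Y$ is hyperbolic and orientable. The vector $\psi_1(h)$ is primitive and lies in $\Zh h'$, so it is $\pm h'$. Orient the fiber and the base of $Y'$ so that $\psi_1(h)=h'$ and $\psi_1(y_1)\equiv y'_1$ modulo $h'$. Then both scalars in Lemma \ref{scale} equal $\lambda$. It follows that $q_i'\equiv q_i\pmod{p_i}$ for all $i$, and that
$$\psi_k(h)=h',\qquad\psi_k(y_k)=y'_k+n_kh'\qquad (n_k\in\Z)$$
for all $k$. Since $Y'$ has boundary, we can change its section so that $q_i'=q_i$ for all $i$.

In rational homology we have $\sum y_k=(\sum q_i/p_i)h$ and $h\neq0$, and the same holds in $Y'$. Applying $\Psi_v$ gives $\sum n_k=0$. So a further change of section makes every $n_k$ zero. Now $Y$ and $Y'$ are the same filling of the same product $F\times S^1$, and this identification induces the maps $\psi_k$.

\smallskip
\noindent{\em Case 2.} The base of $Y$ is hyperbolic and non-orientable. In the double cover with orientable base, each boundary torus and each exceptional fiber has two homeomorphic lifts. By Case 1, the lifts of the $\psi_k$ extend to a fiber-preserving homeomorphism between the double covers. Orient $Y'$ so that this homeomorphism preserves orientation. Then every $\psi_k$ preserves orientation and the slope of the fiber.

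Passing to the double cover doubles the Euler characteristic of the base and the number of exceptional fibers of each type. It also doubles the Euler number relative to the boundary slopes, for which we take $y_k$ in $Y$ and $\psi_k(y_k)$ in $Y'$. These data therefore agree for $Y$ and $Y'$. By the classification of Seifert manifolds, there is an orientation-preserving homeomorphism $Y\to Y'$ that induces $\pm\psi_k$ on each boundary torus. The signs can be corrected one at a time: sliding a boundary circle of the base around a one-sided curve gives a homeomorphism of $Y$ that acts by $-I$ on one boundary torus and trivially on the others.

\smallskip
\noindent{\em Case 3.} $Y$ is the twisted $I$-bundle over the Klein bottle. So is $Y'$, because its group is virtually abelian. Write $\pi_1(Y)=\langle a,b\mid bab^{-1}=a^{-1}\rangle$. The boundary subgroup has basis $(a,b^2)$, and these are the $(-1)$- and $(+1)$-eigenvectors of conjugation by $b$. The map $\psi_1$ intertwines this involution with the one for $Y'$. Hence it sends $(a,b^2)$ to $(a'^{\pm1},b'^{\pm2})$. All four choices of signs are induced by homeomorphisms. \qed

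\section{Rigidity of graph manifolds}

In this section we find the families of Section 3 among the covers of a graph manifold, and deduce Theorem \ref{main}. To build covers we use a theorem of Husemoller \cite{Hus}; see also \cite{EKS}. It says that over a closed orientable surface of positive genus, any prescribed local degrees over finitely many points are realized by a connected branched cover of degree $D$, provided that they add up to $D$ over each point and that the total branching is even.

\begin{thm}\label{seifertcase}
Suppose that $M$ and $M'$ have geometry $\mathbb H^2\times\R$ and that there is a compatible isomorphism $\Psi:\pih(M)\to\pih(M')$. Then $M$ and $M'$ are homeomorphic.
\end{thm}

\begin{proof}
Both manifolds have Euler number zero. It suffices to show that their bases are homeomorphic and that their lists of fiber types agree, up to one global change of sign. If the bases are non-orientable, both statements follow from the same statements for the double covers with orientable base, on which $\Psi$ is still compatible. So we assume that the bases are orientable.

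Let $L$ be the least common multiple of the $p_i$. By Lemma \ref{scale}, the bases have the same genus, and there is an integer $\kappa$ prime to $L$ with $q_i'\equiv\kappa q_i\pmod{p_i}$ for all $i$. We must prove that $\kappa\equiv\pm1\pmod L$.

Write $L$ as a product of powers of distinct primes. A factor equal to $2$ imposes no condition. Let $\cP$ consist of one or two of the factors that are at least $3$, with product $Q$. It is enough to show that $\kappa\equiv\pm1\pmod Q$ for every such $\cP$. By Theorem \ref{seifertfamily}, this will follow if $Y_g(1)$ and $Y_g(\kappa)$ are corresponding covers of $M$ and $M'$ for infinitely many $g$.

We first consider covers pulled back from the base. Such a cover is given by an action of $B$ on a finite set. A cycle of $x_i$ of length $s$ produces a fiber of type $(p_i/s,q_i)$. By Lemma \ref{scale}, $x_i'$ has the same cycle type in the corresponding action of $B'$. So the corresponding cover of $M'$ has a base of the same genus, and the same fiber types with each $q_i$ replaced by $\kappa q_i$.

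\smallskip
\noindent{\em Step 1: positive genus.} Let $B_0$ be a torsion-free normal subgroup of finite index in $B$, and put $G=B/B_0$. Take an odd prime $\ell$ that does not divide $|G|$, and let $H=H_1(B_0;\mathbb F_\ell)$. The extension of $G$ by $H$ that is a quotient of $B$ splits, since the orders are coprime. Thus $B$ acts transitively on $H$ by affine maps.

Each cone group has order prime to $\ell$, so it fixes a point of $H$. The associated cover of the base therefore has a cone point of full order over each cone point. A non-trivial torsion element of $B$ acts non-trivially on $H$, so it fixes at most $|H|/\ell$ points. Hence the cover has $O(|H|/\ell)$ cone points, while its orbifold Euler characteristic is $|H|\chi(B)$ with $\chi(B)<0$. For large $\ell$ its genus is positive. Fix such a cover.

\smallskip
\noindent{\em Step 2: removing the other fibers.} For each $P\in\cP$, choose a cone point of this cover whose order $p$ is divisible by $P$, and let $(p,q_P)$ be its type. The two choices may coincide. Let $D$ be a positive multiple of $4L$. Over the point chosen for $P$, prescribe $2P$ preimages of local degree $p/P$. Give every other preimage of a cone point a local degree equal to the order of that cone point. Each local degree then occurs an even number of times, so Husemoller's theorem provides a connected cover of degree $D$.

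The manifold pulled back to this cover has exactly $2P$ exceptional fibers of type $(P,q_P)$ for each $P\in\cP$, and no others. The genus $g$ of its base tends to infinity with $D$.

\smallskip
\noindent{\em Step 3: normalizing the types.} Choose $t>0$ with $t\equiv q_P\pmod P$ for each $P\in\cP$. The manifold of Step 2 has Euler number zero, so its group has a homomorphism to $\Z$ that sends $h$ to $Q$. Since $t$ is prime to $Q$, reduction modulo $t$ defines a cover of degree $t$ with the same base and with fiber $h^t$. The corresponding cover on the side of $M'$ also has degree $t$ and fiber $h'^t$, so it too has an unchanged base.

In such a cover a curve $x$ with $x^Ph^q=1$ is replaced by some $xh^n$. The new type $(P,\tilde q)$ therefore satisfies $t\tilde q=q-nP$. So the types $(P,q_P)$ and $(P,\kappa q_P)$ become $(P,1)$ and $(P,\kappa)$. The Euler numbers remain zero, and the two covers are $Y_g(1)$ and $Y_g(\kappa)$.
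\end{proof}

\begin{remark}
Step 2 cannot be skipped. Consider the Hempel pair over the sphere with fibers $(5,1),(5,1),(5,-2)$ and $(5,2),(5,2),(5,-4)$. When $5$ divides $r$, no color satisfies all three congruences of Lemma \ref{kernel}, and $TV_r$ vanishes on both manifolds.
\end{remark}

We turn to manifolds with non-trivial JSJ decomposition. Here the exceptional fibers play no part, because covers produce gluing matrices with every lower left entry $N$.

\begin{thm}\label{graphcase}
Let $M$ be a graph manifold that is neither Seifert fibered nor Sol, and let $M'$ be closed. If there is a compatible isomorphism $\Psi:\pih(M)\to\pih(M')$, then $M$ and $M'$ are homeomorphic.
\end{thm}

\begin{proof}
If $M$ has twisted $I$-bundles over the Klein bottle among its pieces, take the double cover in which they all become products. By \cite[Lemma 2.1]{KL}, there is a further finite cover $M_1$ with two properties. Its pieces are products $F_v\times S^1$, with $F_v$ orientable of genus at least two. On each of its tori, the fibers $h_v$ and $h_w$ of the two sides form a basis of homology.

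Let $\Gamma$ be the dual graph of $M_1$, and let $M_1'$ be the corresponding cover of $M'$. By Theorem \ref{knownseifert}, the pieces of $M_1'$ are products over the same surfaces. Define $\lambda_v\in\Zh^\times$ by $\Psi_v(h_v)=\lambda_vh'_v$. Each torus map sends the basis $(h_v,h_w)$ to $(\lambda_vh'_v,\lambda_wh'_w)$. In particular $(h'_v,h'_w)$ is a basis too.

We claim that the $\lambda_v$ all agree up to sign, and we first explain why this is enough. Call one of them $\lambda$. For each JSJ torus $T_e$ of $M$, the map $\lambda^{-1}\Psi_e$ is integral on a subgroup of finite index in $H_1(T_e)$. Its matrix is therefore rational and lies in $\mathrm{GL}_2(\Zh)$, so it lies in $\mathrm{GL}_2(\Z)$. Theorem \ref{glue} then applies. We prove the claim in three steps.

\smallskip
\noindent{\em Step 1: homological constraints.} Fix $v$. For each boundary torus $e$ of $F_v\times S^1$, let $u_e$ be the fiber of the piece $w(e)$ on the other side. The relations among $h_v$ and the $u_e$ in $H_1(F_v\times S^1)$ are generated by a single one,
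$$\sum_e\eta_eu_e=k_vh_v,\qquad \eta_e=\pm1,\quad k_v\in\Z .$$
Its image under $\Psi_v$ is a multiple of the analogous relation in $M_1'$. So there is $\mu_v\in\Zh$ with
$$\eta_e\lambda_{w(e)}=\mu_v\eta'_e\ \text{ for all } e,\qquad k_v\lambda_v=\mu_vk'_v .$$
By the first equation, vertices joined by a path of even length have the same $\lambda_v$ up to sign. This proves the claim if $\Gamma$ is not bipartite. If some $k_v$ is non-zero, the second equation shows that the unit $\lambda_v/\mu_v$ is rational. It then equals $\pm1$, and the claim follows again.

We may thus assume that $\Gamma$ is bipartite and that every $k_v$ is zero. We can then choose the product structures so that the boundary curves of $F_v$ are the curves $\eta_eu_e$. For $v$ black and $w$ white, the ratio $\kappa=\lambda_v/\lambda_w$ is independent of $v$ and $w$ up to sign. We will show that $\kappa\equiv\pm1\pmod N$ for every $N\geq3$. Taking $N=n!$ then gives $\kappa=\pm1$.

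\smallskip
\noindent{\em Step 2: the covers.} Fix $N\geq 3$ and an odd number $m$. We take three covers in succession.

First, by Husemoller's theorem, each $F_v$ has a cover of degree $m$ in which every boundary circle has connected preimage. Take its product with the degree $m$ cover of the fiber. Over each torus $T$, the covers of the two sides both correspond to $mH_1(T)$, so they can be glued. The result has the same graph $\Gamma$, and the boundary curves of its surfaces are again fibers of the adjacent pieces. We keep the notation $h_v$ for its fibers. Let $\epsilon_e$ be the intersection number of $h_v$ with $h_w$ on the boundary of the black piece.

Second, take a connected double cover of each surface in which every boundary circle has two preimages. Take two copies $v_+$ and $v_-$ of the resulting double cover of the piece $v$. Glue the four lifts of each torus $e$ so that they join $v_\sigma$ to $w_\tau$ for the four choices of signs. This is a connected cover of degree four, with graph $\Gamma_2$. Orient the fiber of $v_\sigma$ by $f_{v_\sigma}=\sigma h_v$.

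There is an integral cohomology class $\omega$ that takes the value $1$ on all of the oriented fibers $f_{v_\sigma}$. Indeed, the values this prescribes on the boundary curves of each surface come in opposite pairs. So $\omega$ exists on each piece, and these classes agree on the tori. Choose new product structures in which $\omega$ is induced by projection to the circle. On the torus $e_{\sigma\tau}$, the boundary curves of both surfaces are then $\pm(f_{w_\tau}-f_{v_\sigma})$. The intersection number of $f_{v_\sigma}$ with $f_{w_\tau}$ is $\sigma\tau\epsilon_e$.

Third, let $X_m$ be the cyclic cover defined by $\omega$ modulo $N$. It has the same graph $\Gamma_2$ and the same surfaces, and its fibers are $\tilde f=Nf$. Since
\begin{equation}\label{fibers}
\tilde f_{w_\tau}=\tilde f_{v_\sigma}+N(f_{w_\tau}-f_{v_\sigma}),
\end{equation}
its gluing matrices are those of Theorem \ref{graphfamily}(a). The surfaces at $v_+$ and $v_-$ have Euler characteristic $2m\chi(F_v)\leq-m$.

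\smallskip
\noindent{\em Step 3: comparison.} Let $X_m'$ be the corresponding cover of $M_1'$. It is glued according to $\Gamma_2$ from products over the same surfaces. Consider any of its tori. The torus map of the matching is a restriction of a torus map for $M_1$, so it sends $\tilde f_{v_\sigma}$ and $\tilde f_{w_\tau}$ to $\pm\lambda_v\tilde f'_{v_\sigma}$ and $\pm\lambda_w\tilde f'_{w_\tau}$.

By \eqref{fibers}, the two fibers in $X_m$ span a subgroup of index $N$ in the homology of the torus, and they are congruent modulo $N$. Hence the two fibers in $X'_m$ have intersection number $\pm N$ and satisfy
$$\tilde f'_{w_\tau}\equiv\pm\kappa\,\tilde f'_{v_\sigma}\pmod N .$$
So the gluing matrix in $X'_m$ has first column $(a,\pm N)$ with $a\equiv\pm\kappa\pmod N$. If $\kappa\not\equiv\pm1\pmod N$, then Theorem \ref{graphfamily} gives $TV_{2N}(X'_m)<TV_{2N}(X_m)$ for large $m$. This contradicts the compatibility of $\Psi$.
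\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M'$ be TV-equivalent to $M$. Theorem \ref{compatible} gives a compatible isomorphism $\pih(M)\to\pih(M')$.

If $\pi_1(M)$ is finite, then $\pi_1(M')\cong\pi_1(M)$ by residual finiteness. A spherical manifold with non-cyclic fundamental group is determined by that group, so we are done. Both facts can be found in \cite{AFW}.

If $M$ is aspherical and Seifert fibered, apply Theorem \ref{known}(a) and Theorem \ref{seifertcase}. In the remaining case apply Theorem \ref{graphcase}.
\end{proof}

Corollary \ref{pairs} follows at once, since closed aspherical 3-manifolds have non-cyclic fundamental groups and $TV_{\cD}$ is the Reshetikhin-Turaev invariant of the center of $\cD$.

\section{Lens spaces and hyperbolic pieces}\label{sec:rest}

For irreducible manifolds of positive simplicial volume, a solution of the profinite rigidity problem would also solve Problem \ref{problem}, by Theorem \ref{compatible}. Unconditionally, work of Liu \cite{LiuAlmost} and Xu \cite{Xu} leaves only finitely many manifolds in the TV-equivalence class of such a manifold. Theorem \ref{compatible} supplies more than a profinite isomorphism, and the additional information was decisive for graph manifolds. We have not tried to use it for hyperbolic pieces.

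For lens spaces the difficulty is different. The fundamental group does not determine the manifold, and there are only finitely many covers. So we cannot insert many two-holed tori, and the estimates of Section 3 are not available. We close with this case.

\begin{pro}
Decide whether TV-equivalent lens spaces are always homeomorphic.
\end{pro}

\end{document}
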